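\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\title{Strong consistency of the highest local maximum\\ of an unbounded likelihood in tame models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood of a finite mixture with free scale parameters is unbounded, and consistency is usually recovered by a constraint or a penalty. We show that neither is needed if one takes the highest local maximum, and that the reason is algebraic. Let the density be a finite sum of semialgebraic weights multiplied by light-tailed kernels with semialgebraic arguments. Then almost surely, for large $n$, the log likelihood ratio against the true density is at most $-2nh^2+C\log n$ at every local maximum and every stationary point, where $h$ is the Hellinger distance to the truth. The model need not be identifiable, continuous or compactly parametrized. The class contains all semialgebraic models, and all finite mixtures of uniform, multivariate normal, logistic and skew-normal distributions, of factor analyzers and of normal regressions.
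\end{abstract}

\section{Introduction}
\label{sec:intro}

Take a sample $x_1,\ldots,x_n$ from the density
\begin{equation}
\label{eq:toy}
(1-\alpha)\,1_{[0,1]}(x)+\frac{\alpha}{2b}\,1_{[a-b,\,a+b]}(x),
\end{equation}
with $\alpha$, $a$ and $b$ unknown. When the second interval shrinks onto one observation, the likelihood grows like $1/b$, so it has no maximum. Tanaka and Takemura (2005) proved that for mixtures of uniform distributions the very weak constraint $b\ge\exp(-n^\gamma)$, $0<\gamma<1$, restores strong consistency.

The same example suggests that the constraint can be dropped. As long as the short interval holds a single observation, the likelihood can be raised by shrinking it, so no local maximum is met on the way to infinity. A local maximum needs two observations to hold the interval open. The length is then at least the smallest gap in the sample, which is of order $n^{-2}$, and such a spike adds only $O(\log n)$ to the log likelihood. Can we simply ignore the singularities and take the highest local maximum?

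This is a form of an old question about maximum likelihood. The theory of Cram\'er (1946) supplies a consistent root of the likelihood equations without saying which root it is. The theory of Wald (1949) selects the global maximum, under conditions that fail when the likelihood is unbounded. In general the highest root is the wrong choice, as the examples of Kraft and Le Cam (1956) and Ferguson (1982) show. See Le Cam (1990), and Small, Wang and Yang (2000) for a review of root selection. For normal mixtures, a consistent local maximum is known to exist (Kiefer (1978), Redner and Walker (1984)), but it competes with the spurious local maxima noticed by Day (1969). In practice one takes the highest local maximum after screening out those that look spurious (McLachlan and Peel (2000), Chapter 3).

The established consistency theorems change the optimization problem. Hathaway (1985), Tanaka and Takemura (2005, 2006) and Tanaka (2009) constrain the scales or their ratios. Chen, Tan and Zhang (2008) and Chen and Tan (2009) add a penalty; see also the survey by Chen (2017). Each of these results uses the particular form of the mixture. The $\rho$-estimators of Baraud and Birg\'e (2018) work in great generality, but they replace the likelihood by another criterion.

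We answer the question for the unmodified likelihood in a large class of models, which we call tame. Roughly, a model is tame if the data and the parameters enter through semialgebraic expressions, to which a light-tailed kernel such as $e^{-u^2/2}$ may be applied. We prove that in every tame model, almost surely for all large $n$,
\begin{equation}
\label{eq:intro}
\sum_{i=1}^n\log\frac{f(x_i;\theta)}{f_0(x_i)}\le-2n\,h^2(\theta)+C\log n
\end{equation}
simultaneously at all local maxima and stationary points $\theta$. Here $f_0$ is the true density, assumed bounded with some finite moment, and $h(\theta)$ is the Hellinger distance from $f(\cdot;\theta)$ to $f_0$. Hence, as soon as one local maximum is as high as the truth, the highest one is consistent, with $h^2=O(\log n/n)$. The existence of one such local maximum is a local matter, and it holds under the usual assumptions. In particular, the theorem of Tanaka and Takemura remains true for the highest local maximum with no lower bound on the scales.

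The idea of the proof is Euler's identity. Near a singularity the log likelihood is, to first order, a homogeneous piecewise linear function of the logarithms of some small quantities, and such a function vanishes wherever its gradient does. We make this precise with valuations on an ultrapower of the real field. Valuations have been used to study critical points of likelihoods of discrete algebraic models by Sattelberger and van der Veer (2023) and Agostini et al.\ (2023). Here the number of factors grows with $n$, the kernels are transcendental, and the object is the critical value. The final probabilistic step is a bracketing argument in the manner of Wong and Shen (1995).

Section \ref{sec:prelim} defines tame models and lists the published results that we use. Section \ref{sec:main} states the main theorem and derives its consequences. Section \ref{sec:disc} discusses their scope. The main theorem is proved in Appendix \ref{sec:proof}.

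\section{Preliminaries on tame models and critical points}
\label{sec:prelim}

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. A map is semialgebraic if its graph is. Such maps may be discontinuous. We say \emph{over $\K$} when the coefficients lie in the field $\K$.

An observation is a point $x=(z,y)\in\R^d$, where the covariate $z$ may be absent. A model is a family of nonnegative functions $f(x;\theta)$, $\theta\in\Theta\subset\R^p$, with $\int f(z,y;\theta)\,dy=1$ for all $z$ and $\theta$.

\begin{definition}[tame model]
A model is tame if $\Theta$ is semialgebraic and
\begin{equation}
\label{eq:tame}
f(x;\theta)=\sum_{j=1}^J w_j(x,\theta)\exp\{-\varphi_j(u_j(x,\theta))\},
\end{equation}
where the following hold. The maps $w_j:\R^d\times\Theta\to[0,\infty)$ and $u_j:\R^d\times\Theta\to U_j$ are semialgebraic, and $U_j$ is a closed convex subset of a Euclidean space. The function $\varphi_j$ is $C^1$ on a neighborhood of $U_j$, and for some constant $C_0\ge1$,
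\begin{equation}
\label{eq:kernel}
\varphi_j(u)\ge0,\qquad |u|+|\nabla\varphi_j(u)|\le(2+\varphi_j(u))^{C_0},\qquad u\in U_j.
\end{equation}
\end{definition}

Tameness is preserved by forming finite mixtures and products, and by restricting $\theta$ to a semialgebraic subset. The following families can therefore be mixed and constrained freely.

\begin{example}
\label{ex:tame}
\begin{enumerate}
\item With $U=\{0\}$ and $\varphi=0$ we obtain every semialgebraic model. This includes uniform distributions on intervals, boxes, simplices and ellipsoids, and multivariate $t$ distributions with fixed rational degrees of freedom.
\item The normal density has $w=\det(2\pi\Sigma)^{-1/2}$, $u=\Sigma^{-1/2}(y-\mu)$ and $\varphi(u)=|u|^2/2$. Here $\mu$ and $\Sigma$ may be any semialgebraic functions of $(z,\theta)$, as in factor analysis and heteroscedastic regression.
\item The Laplace and exponential families have $\varphi(u)=u$ on $[0,\infty)$. The logistic family has $\varphi(u)=2\log(2\cosh(u/2))$, and the Gumbel family has $\varphi(u)=u+e^{-u}$. The two-parameter Weibull and lognormal families are covered after taking logarithms of the data.
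\item For the skew-normal kernel $e^{-t^2/2}\Phi(\beta t)$ with free $\beta\in\R$, put $v=\max(\beta t,0)$ and $u=(t,\min(\beta t,0),v/(1+v))$. On $\R\times(-\infty,0]\times[0,1]$ take
\[
\varphi(u)=u_1^2/2-\log\Phi(u_2)-\log\Phi(u_3/(1-u_3)),
\]
with the last term read as $0$ for $u_3\ge1$.
\end{enumerate}
\end{example}

Write $\ell_n(\theta)=\sum_{i=1}^n\log f(x_i;\theta)$.

\begin{definition}[critical point]
A point $\theta\in\Theta$ with $\ell_n(\theta)>-\infty$ is critical if $(\ell_n\circ\gamma)'(0)=0$ for every $C^1$ curve $\gamma:(-1,1)\to\Theta$ with $\gamma(0)=\theta$ for which this derivative exists.
\end{definition}

We consider only local maximizers with positive likelihood. Every one of them is critical, even on the boundary of $\Theta$ or at a discontinuity of $\ell_n$. So is every point at which $\ell_n$ is differentiable with zero gradient. A \emph{highest local maximizer} is a local maximizer whose log likelihood is within $1$ of the supremum over all local maximizers. The margin saves us from asking whether the supremum is attained.

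We make the following assumption on the data. It does not require the truth to belong to the model.

\begin{description}
\item[Condition 1.] The observations are independent with density $g(z)f_0(z,y)$, where $g$ is the density of $z$ and $f_0$ is the conditional density of $y$. Both are bounded, and $E|x_1|^\delta<\infty$ for some $\delta>0$.
\end{description}

Without covariates $g=1$. Put
\[
\ell_n^0=\sum_{i=1}^n\log f_0(x_i),\qquad
h^2(\theta)=1-\int\sqrt{f(x;\theta)f_0(x)}\,g(z)\,dx,
\]
and let $T_0=\{\theta\in\Theta: h(\theta)=0\}$ be the set of true parameters.

We use the following facts. The first three can be found in Bochnak, Coste and Roy (1998).

\begin{description}
\item[(S1)] In a real closed field, a set defined from polynomial inequalities over a subfield $\K$ by Boolean operations and quantifiers is semialgebraic over $\K$.
\item[(S2)] A nondecreasing semialgebraic function $W:[2,\infty)\to\R$ satisfies $W(t)<t^C$ for some $C$.
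\item[(S3)] A semialgebraic function over $\K$ is $C^1$ outside the zero set of a nonzero polynomial over $\K$.
\item[(S4)] $N$ polynomials of bounded degree on $\R^p$ take $O(N^p)$ sign patterns (Pollack and Roy (1993)).
\item[(S5)] Let $P$ be a polynomial of degree $\Delta\ge1$ on $\R^D$, and let $0<t\le1\le R$. The points of $[-R,R]^D$ within distance $t$ of $\{P=0\}$ have volume at most $C(D,\Delta)R^{D-1}t$ (Wongkew (1993)). The points of $[-R,R]^D$ where $|P|\le t$ have volume at most $C(P)R^Dt^{1/\Delta}$ (see Carbery and Wright (2001)).
\end{description}

We also need a theorem on valued fields. Let $\mathbb F$ be a real closed field, and let $\cA\ni1$ be a subring that is convex for the order. Its maximal ideal is $\fm_\cA=\{0\}\cup\{y\ne0:1/y\notin\cA\}$. The group $\Gamma_\cA=\mathbb F^\times/\cA^\times$, written additively, is an ordered $\Q$-vector space. We call the class $s_\cA(y)$ of $y\neq0$ its \emph{size}. The order is such that $s_\cA(y)>0$ for $y\notin\cA$ and $s_\cA(y)<0$ for $y\in\fm_\cA$, so $-s_\cA$ is the usual valuation. For a field $\K'$, the Hahn field $\K'((\Gamma_\cA))$ consists of the formal series $\sum c_\gamma\tau^\gamma$ with $c_\gamma\in\K'$ and well-ordered support in $\Gamma_\cA$. The valuation of a series is its least exponent.

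\begin{thm}[Kaplansky (1942)]
\label{thm:kap}
Let $\K$ be a subfield of $\cA$. There are a field $\K'$ with $\K\subset\K'\subset\cA$ and a valuation-preserving embedding of $\mathbb F$ into $\K'((\Gamma_\cA))$ that is the identity on $\K'$.
\end{thm}

To obtain this standard form, take for $\K'$ a maximal subfield of $\cA$ containing $\K$. It maps onto the residue field. The valuation has a section because the positive elements form a divisible group. The embedding then comes from the uniqueness of maximal immediate extensions in residue characteristic zero.

\section{Main result}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let the model be tame and let Condition 1 hold. There are constants $C$ and $n_0$ such that for each $n\ge n_0$ the following statements hold on an event of probability at least $1-2n^{-2}$.
\begin{enumerate}
\item[(a)] For every critical point $\theta$,
\[
\ell_n(\theta)-\ell_n^0\le-2n\,h^2(\theta)+C\log n.
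\]
\item[(b)] For every $\theta\in\Theta$,
\[
\ell_n(\theta)-\ell_n^0\le-2n\,h^2(\theta)+C\log n+p\log^+\max_{i\le n}f(x_i;\theta).
\]
\end{enumerate}
In particular, almost surely both hold for all large $n$.
\end{thm}

The constants depend only on the model and on the bounds in Condition 1. The proof is in Appendix \ref{sec:proof}.

To apply part (a) we need one good local maximum. The next condition supplies it, and it concerns only a neighborhood of the truth.

\begin{description}
\item[Condition 2.] We have $f_0=f(\cdot;\theta_0)$, where $\theta_0$ lies in a compact set $V\subset\Theta$. On $\R^d\times V$ the function $f$ is bounded, and it is upper semicontinuous in $\theta$. On the boundary of $V$ relative to $\Theta$, the function $h$ is bounded away from zero.
\end{description}

For example, Condition 2 holds by Scheff\'e's theorem if $\theta_0$ is an isolated point of $T_0$ and has a compact neighborhood on which $f$ is bounded and continuous in $\theta$.

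\begin{cor}
\label{cor:high}
Let the model be tame and let Condition 1 hold. Almost surely the following are true.
\begin{enumerate}
\item[(a)] Every sequence of critical points with $\ell_n(\hat\theta_n)\ge\ell_n^0-o(n)$ satisfies $h(\hat\theta_n)\to0$.
\item[(b)] Under Condition 2, a highest local maximizer $\hat\theta_n$ over the whole of $\Theta$ exists for all large $n$, and every choice of it satisfies $h^2(\hat\theta_n)=O(\log n/n)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate from Theorem \ref{thm:main}(a). For (b), let $\tilde\theta_n$ maximize $\ell_n$ over $V$. Then $\ell_n(\tilde\theta_n)\ge\ell_n^0$, and Theorem \ref{thm:main}(b) gives $h(\tilde\theta_n)\to0$. Thus $\tilde\theta_n$ is eventually interior to $V$, and hence a local maximizer on $\Theta$. By Theorem \ref{thm:main}(a), the supremum over local maximizers lies between $\ell_n^0$ and $\ell_n^0+C\log n$. The same inequality gives $2nh^2(\hat\theta_n)\le C\log n+1$.
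\end{proof}

The same proof applies to the highest critical point. It also shows that in a correctly specified tame model satisfying Condition 1, the ordinary maximum likelihood estimator has $h^2=O(\log n/n)$ whenever it exists.

We now return to mixtures. Let $\psi_1,\ldots,\psi_M$ be bounded upper semicontinuous densities on $\R^d$. Assume that each has a finite moment of some positive order and has the form (\ref{eq:tame}) without parameters. Consider the tame model
\begin{equation}
\label{eq:mix}
f(x;\theta)=\sum_{m=1}^M\frac{\alpha_m}{\det B_m}\,\psi_m\bigl(B_m^{-1}(x-a_m)\bigr),
\end{equation}
where $\alpha_m\ge0$, $\sum\alpha_m=1$, $a_m\in\R^d$, and the $B_m$ are arbitrary positive definite matrices. Mixtures of uniform distributions on closed intervals are the case $\psi_m=\frac12 1_{[-1,1]}$. Following Redner (1981), we call $\hat\theta_n$ strongly consistent if $\dist(\hat\theta_n,T_0)\to0$ almost surely.

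\begin{thm}
\label{thm:mix}
Suppose that the true density belongs to the model {\rm(\ref{eq:mix})}.
\begin{enumerate}
\item[(a)] If no point of $T_0$ has a zero weight, then the highest local maximizer, with no constraint and no penalty, is strongly consistent, and $h^2(\hat\theta_n)=O(\log n/n)$ almost surely.
\item[(b)] Let all $\psi_m$ be equal, and let $M_0$ be the least number of components that represents $f_0$. For $M'\le M$ let $\hat\ell_n(M')$ be the supremum of $\ell_n$ over the local maximizers of the $M'$-component model, with $\sup\emptyset=-\infty$. If $\pi_n/\log n\to\infty$ and $\pi_n/n\to0$, then almost surely $M_0$ is the unique maximizer of $\hat\ell_n(M')-M'\pi_n$ for all large $n$.
\item[(c)] Let $c_n\to0$ with $\log(1/c_n)=o(n)$. Maximum likelihood subject to all eigenvalues of all $B_m$ being at least $c_n$ is strongly consistent, whatever the true number of components.
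\end{enumerate}
\end{thm}

\begin{proof}
Consider any sequence of parameters with $h\to0$, so that the densities converge to $f_0$ in $L^1$. Pass to a subsequence along which the weights converge. Suppose that $\alpha_m$ has a positive limit. The $m$th component, which is the law of $a_m+B_mZ$ with $Z\sim\psi_m$, is then bounded by a constant multiple of the mixture. These laws are therefore tight, and their weak limits are absolutely continuous. Since $Z$ has a density, tightness forces $(a_m,B_m)$ to be bounded, and absolute continuity forces every limit of $B_m$ to be nonsingular.

Along a further subsequence all these components converge in their parameters, hence in $L^1$, and their limits represent $f_0$. Giving weight zero to the other components, and leaving their $(a_m,B_m)$ unchanged, produces points of $T_0$ at vanishing distance. This proves three things:
\begin{enumerate}
\item[(i)] $h\to0$ implies $\dist(\theta,T_0)\to0$;
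\item[(ii)] $T_0$ is compact if none of its points has a zero weight;
\item[(iii)] $\inf h>0$ over any model of the form (\ref{eq:mix}) that does not contain $f_0$.
\end{enumerate}

In case (a), a small closed neighborhood $V$ of $T_0$ is compact by (ii), and $h$ is continuous and positive on its boundary. So Condition 2 holds, and the claim follows from Corollary \ref{cor:high} and (i).

For (b), the same argument gives $\hat\ell_n(M_0)\ge\ell_n^0$ eventually. Theorem \ref{thm:main}(a) gives $\hat\ell_n(M')\le\ell_n^0+C\log n$ for all $M'$. With (iii) it gives $\hat\ell_n(M')\le\ell_n^0-cn$ for $M'<M_0$ and some $c>0$. These bounds prove (b).

In (c) the densities are bounded by a constant multiple of $c_n^{-d}$, and a true parameter is eventually admissible. Apply Theorem \ref{thm:main}(b) and (i).
\end{proof}

Part (c) contains the theorem of Tanaka and Takemura (2005) and removes its assumption that the truth needs all $M$ components. The term $\log n$ in Theorem \ref{thm:main}(a) has the right order.

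\begin{prop}
\label{prop:sharp}
In the model {\rm(\ref{eq:toy})} with $f_0=1_{[0,1]}$, there are local maximizers with $\ell_n(\theta)-\ell_n^0\ge2\log n-O_P(1)$.
\end{prop}

\begin{proof}
Let $[a-b,a+b]$ be the smallest gap between observations, so that $b=O_P(n^{-2})$. Choose $\alpha$ to maximize
\[
2\log\{1-\alpha+\alpha/(2b)\}+(n-2)\log(1-\alpha).
\]
The value at $\alpha=2/n$ is already at least $2\log n-O_P(1)$. Nearby intervals contain no third observation. Those that contain both endpoints are at least as long, so they do no better for any $\alpha$. Those that lose an endpoint cause a downward jump of the likelihood. Hence the point is a local maximizer.
\end{proof}

\section{Some discussions}
\label{sec:disc}

Theorem \ref{thm:main} reduces the theory of maximum likelihood in a tame model to its local part. For instance, in Theorem \ref{thm:mix}(a), suppose that $T_0$ consists of the relabelings of one point at which Cram\'er's conditions hold. After relabeling, the highest local maximizer is then a consistent root of the likelihood equations. It is therefore asymptotically normal and efficient (Lehmann and Casella (1998), Section 6.5).

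The theorem also justifies the practice of running a local optimizer from several starting points, discarding the runs that diverge, and keeping the best critical point. One need not find all local maxima. It is enough that one run reaches the level $\ell_n^0-o(n)$. We do not address how to find such a run. Our constants come from a compactness argument and are not explicit, and in small samples a spurious maximum can be the highest one.

An assumption like tameness cannot be avoided. The example of Ferguson (1982) is a mixture of a uniform and a triangular density, indexed by $\theta\in[0,1]$, whose maximum likelihood estimator exists and tends to $1$ whatever the truth. It is a curve inside a tame model, along which the scale is exponentially small in a power of $1/(1-\theta)$. Thus the exponential function, although allowed on the outside in (\ref{eq:tame}), cannot be allowed inside $w_j$ and $u_j$. By Theorem \ref{thm:main}, no semialgebraic curve can produce this behavior.

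Two kinds of model with unbounded likelihood remain outside our result. The first has unknown exponents, or logarithms of shifted data, as in $t$ mixtures with estimated degrees of freedom and the three-parameter lognormal family. The second has dependent observations, as in hidden Markov models.

\appendix
\section{Appendix: Proof of the main theorem}
\label{sec:proof}

We first reduce Theorem \ref{thm:main} to a deterministic statement, and then prove that statement through a sequence of lemmas. The letters $C$, $C'$ denote real constants that may change from line to line.

Let $\cP$ be a finite set of nonzero real polynomials, each in the coordinates of finitely many points of $\R^d$. Call a sample \emph{$(\cP,\kappa)$-generic} if $\kappa\ge\max(n,2)$, all $|x_i|\le\kappa$, and
\[
|P(x_{i_1},\ldots,x_{i_N})|\ge1/\kappa
\quad\text{for all }P\in\cP\text{ and all distinct }i_1,\ldots,i_N.
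\]
Put $\eps=\kappa^{-d-2}$. For $H>0$ define the truncated density and log likelihood
\begin{align*}
f^H(x;\theta)&=\sum_{j=1}^Jw_je^{-\varphi_j(u_j)}\,1\{w_j\le H,\ |u_j|\le H\},\\
\ell_n^H(\theta)&=\sum_{i=1}^n\log\{f^H(x_i;\theta)+\eps\}.
\end{align*}

\begin{thm}
\label{thm:det}
For every tame model there are $\cP$ and $C$ such that the following hold for every $n$ and every $(\cP,\kappa)$-generic sample, with $H=\kappa^C$.
\begin{enumerate}
\item[(a)] $\ell_n(\theta)\le\ell_n^H(\theta)+C\log\kappa$ for every critical point $\theta$.
\item[(b)] $\ell_n(\theta)\le\ell_n^H(\theta)+C\log\kappa+p\log^+\max_if(x_i;\theta)$ for every $\theta\in\Theta$.
\end{enumerate}
\end{thm}

\subsection*{Reduction to Theorem \ref{thm:det}}

\begin{lem}
\label{lem:generic}
Under Condition 1, for every $\cP$ there is $A$ such that, for large $n$, the sample is $(\cP,n^A)$-generic with probability at least $1-n^{-2}$.
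\end{lem}

\begin{proof}
Let $R=n^{4/\delta}$. By Markov's inequality, $\max_i|x_i|>R$ has probability $O(n^{-3})$. Constant polynomials cause no trouble for large $n$. Let $P\in\cP$ involve $N$ points and have degree $\Delta\ge1$. The density is bounded, so by (S5) the probability that $\max_i|x_i|\le R$ and $|P|<n^{-A}$ at some tuple is $O(n^NR^{Nd}n^{-A/\Delta})$. Take $A$ large.
\end{proof}

\begin{lem}
\label{lem:bracket}
Fix $C>0$, and let $\kappa\ge2$, $H=\kappa^C$ and $I=[-\kappa,\kappa]^d$. There is a set $\cG$ of at most $\kappa^{C'}$ positive step functions on $I$ such that for each $\theta$ some $G\in\cG$ satisfies
\[
G\ge f^H(\cdot;\theta)+\eps\ \text{ on }I,\qquad\int_I\{G-f^H(\cdot;\theta)\}\,dx\le C'\kappa^{-2}.
\]
\end{lem}

\begin{proof}
By (\ref{eq:kernel}), $e^{-\varphi_j}$ has bounded gradient on the convex set $U_j$. Composing with the projection onto $U_j$ extends it to a bounded Lipschitz function on the whole space. Let $Y_\theta(x)\in[-H,H]^D$ list the pairs $(w_j,u_j)$, each replaced by zero if $w_j>H$ or $|u_j|>H$. Then $f^H(x;\theta)=\Psi(Y_\theta(x))$ for a fixed function $\Psi$ that is $C'H$-Lipschitz on $[-H,H]^D$.

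Divide $[-H,H]^D$ into $N\le\kappa^{C'}$ cells of side at most $\eps/H$. On each cell, $\Psi$ oscillates by at most $C'\eps$. Divide $I$ into cubes whose diameter $\zeta\le1$ is comparable to $\eps/(HN)$. Call a cube \emph{pure} if $Y_\theta$ maps it into a single cell. On a pure cube, let $G$ be $\eps$ plus the supremum of $\Psi$ over that cell. On the other cubes let $G=JH+\eps$.

By (S1), the preimage of a cell under $Y_\theta$ is described by a bounded number of nonzero polynomials in $x$ of bounded degree. A cube that is not pure meets the zero set of one of them, for some cell. By (S5) these cubes have total volume at most $C'N\kappa^{d-1}\zeta$. The integral is therefore at most $C'\eps\kappa^d=C'\kappa^{-2}$.

The function $G$ is determined by the truth values of at most $\kappa^{C'}$ statements ``$Y_\theta$ maps this cube into that cell''. By (S1), each is a Boolean combination of boundedly many polynomial inequalities in $\theta$ of bounded degree. Now (S4) bounds the number of functions $G$.
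\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\cP$ and $C$ from Theorem \ref{thm:det}, $\kappa=n^A$ from Lemma \ref{lem:generic}, and $\cG$ from Lemma \ref{lem:bracket}. Extend each $G$ by zero and put $\rho(G)=\int\sqrt{Gf_0}\,g\,dx$. The product $\prod_i\{G(x_i)/f_0(x_i)\}^{1/2}$ has expectation $\rho(G)^n$. By Markov's inequality, with probability at least $1-n^{-2}$,
\[
\sum_{i=1}^n\log G(x_i)-\ell_n^0\le2n\log\rho(G)+2\log(n^2|\cG|)\qquad\text{for all }G\in\cG.
\]
Let $G$ be the function attached to $\theta$. Since $f^H\le f$ and $g$ is bounded, the Cauchy--Schwarz inequality gives
\[
\rho(G)\le1-h^2(\theta)+\Bigl\{\int_I(G-f^H)\,g\,dx\Bigr\}^{1/2}\le1-h^2(\theta)+C'/n.
\]
If the sample is also generic, it follows that $\ell_n^H(\theta)-\ell_n^0\le-2nh^2(\theta)+C'\log n$ for all $\theta$. Combine this with Theorem \ref{thm:det}.
\end{proof}

\subsection*{Passage to an ultrapower}

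It remains to prove Theorem \ref{thm:det}. Let $\K_0\subset\R$ be a countable field over which $\Theta$ and all $w_j,u_j$ are semialgebraic. Enumerate as $P_1,P_2,\ldots$ the nonzero polynomials over $\K_0$ in the coordinates of finitely many points.

Suppose that the theorem is false. For each $\nu\in\mathbb N$ choose a counterexample, consisting of $n_\nu$, $\kappa_\nu$, a sample and $\theta_\nu$, for $\cP=\{P_1,\ldots,P_\nu\}$ and $C=\nu$. Fix a nonprincipal ultrafilter on $\mathbb N$, to which ``almost all $\nu$'' will refer. Let $\R^*$ be the corresponding ultrapower of $\R$, which is a real closed field. Write $n,\kappa,\theta$ for the classes of the chosen sequences. Real functions and finite sums act on representatives.

The right sides in Theorem \ref{thm:det} increase with $C$. We therefore reach a contradiction if we prove in $\R^*$, for some real $C$, inequality (b), and also inequality (a) when almost all $\theta_\nu$ are critical. Since $\ell_n^H\ge n\log\eps$, our counterexamples satisfy
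\begin{equation}
\label{eq:lower}
\ell_n(\theta)\ge n\log\eps.
\end{equation}

An \emph{index} $i$ is the class of a sequence $i_\nu\in\{1,\ldots,n_\nu\}$, and it gives a point $x_i\in(\R^*)^d$. A set or family is \emph{internal} if it comes from a sequence of finite sets or families. We use \L o\'s's theorem, which says that a first-order statement holds in $\R^*$ exactly when it holds for almost all $\nu$. In particular, a nonempty internal family has a member of largest absolute value. This has the following consequence.

\begin{description}
\item[(I)] Let $\cA$ be a convex subring containing $\kappa$. If an internal family has at most $Cn$ members, all in $\cA$, then its sum lies in $\cA$. The same is true of $\fm_\cA$.
\end{description}

The smallest convex subring containing $\kappa$ is
\[
\cO=\{y\in\R^*:|y|\le\kappa^C\text{ for some real }C\}.
\]
Write $\fm$ and $s$ for its maximal ideal and its size function. By genericity, every nonzero polynomial over $\K_0$ in distinct data points takes a value that is a unit of $\cO$. Let $\K$ be the field generated over $\K_0$ by the coordinates of all the $x_i$. Then $\K\subset\cO$, and the residues of these coordinates in $\cO/\fm$ are algebraically independent over $\K_0$.

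A \emph{term} is a pair $a=(i,j)$ with $w_j(x_i,\theta)>0$. For a term put
\[
w_a=w_j(x_i,\theta),\quad u_a=u_j(x_i,\theta),\quad\varphi_a=\varphi_j(u_a),\quad r_a=\frac{w_ae^{-\varphi_a}}{f(x_i;\theta)}.
\]
The $r_a$ belonging to one index sum to $1$. We write $u_{al}$ for the coordinates of $u_a$.

\begin{lem}
\label{lem:finite}
Let $\cA\supset\cO$ be a convex subring. The nonzero numbers among $w_a$, $u_{al}$ and $1+|u_a|$ have only finitely many sizes $s_\cA$. In each of these families, the members of a given size form an internal set.
\end{lem}

\begin{proof}
Let $y$ be such a number. It is the value at $(x_i,\theta)$ of one of finitely many semialgebraic functions over $\K_0$. Among the polynomials that describe the graph of this function, some $\sum_kb_k(x_i,\theta)Y^k$ is a nonzero polynomial in $Y$ with root $y$. Otherwise the fiber of the graph over $(x_i,\theta)$ would contain an interval.

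As $i$ varies, the coefficients $b_k(x_i,\theta)$ stay in the finite-dimensional $\K$-vector space spanned by the monomials in $\theta$ of bounded degree. Nonzero elements of $\K$ have size zero, so elements of distinct sizes are linearly independent over $\K$. Hence the coefficients have finitely many sizes. In a vanishing sum, two nonzero summands have equal size. Therefore
\begin{equation}
\label{eq:newton}
s_\cA(y)=\frac{s_\cA(b_k)-s_\cA(b_{k'})}{k'-k}\qquad\text{for some }k\ne k',
\end{equation}
which leaves finitely many possibilities. Consecutive sizes are separated by the geometric mean of two positive representatives. Thus each size class is cut out by inequalities with fixed bounds, and is internal.
\end{proof}

\subsection*{At most $p$ observations lie on a spike}

The next lemma is an ordinary statement about real numbers. It is the only point in the proof of Theorem \ref{thm:det} where we use that $f$ integrates to one.

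\begin{lem}
\label{lem:ball}
There is a positive integer $C_1$ such that, for all $j$, $\theta\in\Theta$ and $t\ge2$, there is no ball of radius $1/t$ in $\R^d$ throughout which $|u_j(\cdot,\theta)|\le t$ and $w_j(\cdot,\theta)\ge t^{C_1}$.
\end{lem}

\begin{proof}
Let $W(t)$ be the supremum of $0$ and of all $c$ such that, for some $\theta$, we have $|u_j|\le t$ and $w_j\ge c$ on some ball of radius $1/t$. The integral of $f$ over such a ball is at most $1$, and $\varphi_j$ is bounded on $\{u\in U_j:|u|\le t\}$. So $W(t)$ is finite. The function $W$ is nondecreasing, and it is semialgebraic by (S1). Apply (S2).
\end{proof}

\begin{lem}
\label{lem:ordinary}
Apart from at most $p$ exceptional indices $i$, every term $a=(i,j)$ satisfies
\begin{equation}
\label{eq:ordinary}
s(w_a)\le(C_1+1)\,s(1+|u_a|).
\end{equation}
\end{lem}

\begin{proof}
Let $E=\K_0(\theta)$, and let $\bar E$ be the image of $E\cap\cO$ in $\cO/\fm$. The transcendence degree of $\bar E$ over $\K_0$ is at most $p$. Call $i$ exceptional if the residues of the $d$ coordinates of $x_i$ are algebraically dependent over $\bar E$. If there were $p+1$ exceptional indices, their residues would lie in a field of transcendence degree at most $p+(p+1)(d-1)<(p+1)d$ over $\K_0$. This contradicts their independence over $\K_0$.

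Let $i$ be nonexceptional. Take a nonzero polynomial $B$ in $x$ over $E$, and divide it by a coefficient of largest absolute value. Its reduction modulo $\fm$ is then nonzero, so $B(x_i)$ is a unit. Moreover $B(x)-B(x_i)\in\fm$ for all $x\in x_i+\fm^d$. We draw two conclusions. First, all points of $x_i+\fm^d$ satisfy the same semialgebraic conditions over $E$. Second, the value at $x_i$ of any nonzero polynomial over $E$ has the size of an element of $E$. By (\ref{eq:newton}), $s(w_a)$ is thus a rational multiple of the size of an element of $E$.

Suppose that (\ref{eq:ordinary}) fails. Choose a rational power $t$ of a positive element of $E$ with $s(t)=s(w_a)/(C_1+1)$. Then $s(t)>s(1+|u_a|)\ge0$. Hence $1/t\in\fm$, and at $x=x_i$ we have
\[
|u_j(x,\theta)|\le t,\qquad w_j(x,\theta)\ge t^{C_1}.
\]
These conditions are semialgebraic over $E$, so they hold on the ball of radius $1/t$ about $x_i$. This contradicts Lemma \ref{lem:ball}, transferred to $\R^*$.
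\end{proof}

We can now prove (b). By Lemma \ref{lem:finite}, the terms with $w_a\in\cO$ and $|u_a|\in\cO$ form an internal set. So there is a real $C$ for which
\begin{equation}
\label{eq:H}
w_a\le H\ \text{ and }\ |u_a|\le H,\qquad H=\kappa^C,
\end{equation}
for all these terms. At a nonexceptional index, any other term has $|u_a|\notin\cO$ by (\ref{eq:ordinary}). For such a term, (\ref{eq:ordinary}) and (\ref{eq:kernel}) give
\[
w_ae^{-\varphi_a}\le|u_a|^{C_1+2}\exp(2-|u_a|^{1/C_0})\in\fm.
\]
Thus $f(x_i;\theta)\le f^H(x_i;\theta)+\eps$ at all but at most $p$ indices. Each remaining index contributes at most $\log^+\max_if(x_i;\theta)+\log(1/\eps)$ to $\ell_n-\ell_n^H$. This proves (b).

\subsection*{The balance of sizes at a critical point}

From now on almost all $\theta_\nu$ are critical. Put $q_a=2+\varphi_a$, and fix an integer $N\ge2C_0+1$ with $2^N\ge J$. Call a term \emph{active} if $r_a\ge q_a^{-N}$. The active terms form an internal set. It is nonempty, because each index has a term with $r_a\ge1/J$. Let
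\[
Q=\max\{q_a:a\text{ is active}\}.
\]

\begin{lem}
\label{lem:balance}
Let $\cA$ be a convex subring containing $\kappa$ and $Q$, and let $\lambda:\Gamma_\cA\to\Q$ be $\Q$-linear. Then
\[
\sum_ar_a\,\lambda(s_\cA(w_a))\in\fm_\cA.
\]
\end{lem}

\begin{proof}
The sum is internal by Lemma \ref{lem:finite}. We first derive a likelihood equation. Choose a transcendence basis $\eta=(\eta_1,\ldots,\eta_e)$ of $\K(\theta)$ over $\K$ among the coordinates of $\theta$, where $e=0$ is allowed. The other coordinates are algebraic over $\K(\eta)$, so $\theta=\chi(\eta)$ for a semialgebraic map $\chi$ over $\K$.

No nonzero polynomial over $\K$ vanishes at $\eta$. Hence a semialgebraic condition over $\K$ that holds at $\eta$ holds near $\eta$, and by (S3) a semialgebraic function over $\K$ is $C^1$ near $\eta$. So $\chi$ is $C^1$ and takes values in $\Theta$ near $\eta$. For each index $i$, the functions $w_j(x_i,\chi(\cdot))$ and the coordinates of $u_j(x_i,\chi(\cdot))$ are $C^1$ near $\eta$, and those that vanish at $\eta$ vanish identically near $\eta$.

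For almost all $\nu$, these statements hold for all $i\le n_\nu$ at once, since otherwise the failures would define an index. Then $\ell_n\circ\chi$ is $C^1$ near $\eta$, and its gradient vanishes because $\theta$ is critical. With $\nabla$ denoting the gradient in $\eta$, this reads
\begin{equation}
\label{eq:score}
\sum_ar_a\frac{\nabla w_a}{w_a}+\sum_{a,l:\,u_{al}\ne0}c_{al}\frac{\nabla u_{al}}{u_{al}}=0,
\qquad c_{al}=-r_a\,u_{al}\,\partial_l\varphi_j(u_a).
\end{equation}

By (\ref{eq:kernel}), $|c_{al}|\le r_aq_a^{C_0}|u_{al}|\le r_aq_a^{2C_0}$. The last expression is at most $Q^{2C_0}$ for active terms and at most $1/q_a$ for the others. So all coefficients in (\ref{eq:score}) lie in $\cA$. Furthermore,
\begin{equation}
\label{eq:usmall}
c_{al}\in\fm_\cA\quad\text{whenever }s_\cA(u_{al})\ne0.
\end{equation}
Indeed, if $u_{al}\in\fm_\cA$, this follows from $r_aq_a^{C_0}\in\cA$. If $u_{al}\notin\cA$, then $q_a\notin\cA$. The term is then inactive, and $|c_{al}|\le1/q_a\in\fm_\cA$.

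Write (\ref{eq:score}) as $\sum c\,\nabla y/y=0$, where $y$ runs over the $w_a$ and the nonzero $u_{al}$. By (\ref{eq:usmall}) and (I), it suffices to show that
\begin{equation}
\label{eq:residue}
\sum c\,\lambda(s_\cA(y))\in\fm_\cA.
\end{equation}
Apply Carath\'eodory's theorem to the vectors
\[
\mathrm{sign}(c)\,\bigl(\nabla y/y,\ \lambda(s_\cA(y))\bigr)\in(\R^*)^{e+1}
\]
with weights $|c|$. It replaces both sums by sums of $e+2$ summands, with the same values and the same total weight $\sum|c|$, which lies in $\cA$. We may therefore assume that the sums are finite in the ordinary sense.

Embed $\R^*$ in $\K'((\Gamma_\cA))$ by Theorem \ref{thm:kap}, and define
\[
D\Bigl(\sum_\gamma b_\gamma\tau^\gamma\Bigr)=-\sum_\gamma\lambda(\gamma)\,b_\gamma\tau^\gamma.
\]
This is a derivation, and it vanishes on $\K$. A nonzero $y$ has the form $b\,\tau^{-s_\cA(y)}(1+\omega)$, where $\omega$ has only positive exponents. Hence
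\begin{equation}
\label{eq:euler}
\frac{Dy}{y}=\lambda(s_\cA(y))+\frac{D\omega}{1+\omega},
\end{equation}
and the last series has only positive exponents.

Each $y$ in our sum is algebraic over $\K(\eta)$. Its minimal equation $P(\eta,y)=0$ continues to hold near $\eta$, and $\partial P/\partial y\ne0$. Applying $\nabla$ and $D$ to this equation shows that $Dy=\langle\nabla y,D\eta\rangle$. Therefore $\sum c\,Dy/y=0$. Since the coefficients lie in $\cA$, (\ref{eq:residue}) follows from (\ref{eq:euler}).
\end{proof}

The next lemma is the form of Euler's identity that we need. It says that the contributions of the very large and the very small weights cancel.

\begin{lem}
\label{lem:cancel}
Let $\cA$ be a convex subring containing $\kappa$ and $Q$. There is an internal family of positive units $\tilde w_a$ of $\cA$ such that $\tilde w_a=w_a$ whenever $w_a$ is a unit, and
\[
\sum_ar_a\log(w_a/\tilde w_a)\in\fm_\cA.
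\]
\end{lem}

\begin{proof}
The sizes $s_\cA(w_a)$ span a finite-dimensional space $\Lambda$, whose convex subgroups form a chain of subspaces. Choose a basis $\gamma_1,\ldots,\gamma_\rho$ of positive elements such that each convex subgroup is spanned by part of it. Let $\lambda_1,\ldots,\lambda_\rho$ be the coordinate functionals. Choose $t_k>1$ with $s_\cA(t_k)=\gamma_k$, and put
\[
\beta_{ak}=\lambda_k(s_\cA(w_a)),\qquad\tilde w_a=w_a\prod_kt_k^{-\beta_{ak}}.
\]
The sum in the statement equals $\sum_k(\sum_ar_a\beta_{ak})\log t_k$.

The factor $\log t_k$ may be very large, so we use a different ring for each $k$. Let
\[
\cA_k=\{y:|y|^m<t_k\text{ for all }m\in\mathbb N\}.
\]
This is a convex subring containing $\cA$. The kernel of the natural map $\Lambda\to\Gamma_{\cA_k}$ is a convex subgroup that does not contain $\gamma_k$, so $\lambda_k$ vanishes on it. Thus $\lambda_k$ is induced by a linear functional on $\Gamma_{\cA_k}$, and Lemma \ref{lem:balance} gives $\sum_ar_a\beta_{ak}\in\fm_{\cA_k}$. This means that $|\sum_ar_a\beta_{ak}|\le t_k^{-1/m}$ for some $m\in\mathbb N$. Finally, $t_k^{-1/m}\log t_k\le2m\,t_k^{-1/(2m)}\in\fm_\cA$.
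\end{proof}

We want to use these two lemmas with $\cA=\cO$. For this we must show that the far tails of the kernels take no part in the balance.

\begin{lem}
\label{lem:Q}
$Q\in\cO$.
\end{lem}

\begin{proof}
Suppose not, so that $Q$ exceeds every real power of $\kappa$. The definition of $r_a$ gives
\[
\sum_ar_a\varphi_a=\sum_ar_a\log w_a-\sum_ar_a\log r_a-\ell_n(\theta).
\]
Apply Lemma \ref{lem:cancel} to the ring of elements bounded by a real power of $Q$. It bounds the first sum on the right by $Cn\log Q+1$. The entropy term is at most $n\log J$. With (\ref{eq:lower}) we obtain
\begin{equation}
\label{eq:energy}
\sum_ar_a\varphi_a\le Q^{1/4}.
\end{equation}
For each index $i$, let $b(i)$ be the first of its terms with the largest $r_a$. Then $r_{b(i)}\ge1/J$, so $\varphi_{b(i)}\le JQ^{1/4}$.

Now let $\cA=\{y:|y|\le\exp(CQ^{1/2})\text{ for some real }C\}$. This ring contains $\kappa$, $Q$ and every $e^{\varphi_{b(i)}}$. For a term $a=(i,j)$ write $b=b(i)$ and $\delta_a=s_\cA(w_a)-s_\cA(w_b)$. The identity
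\[
\frac{r_a}{r_b}=\frac{w_a}{w_b}\,e^{\varphi_b-\varphi_a}
\]
has three consequences.
\begin{enumerate}
\item[(i)] If $\delta_a<0$, then $r_a\le(w_a/w_b)e^{\varphi_b}\in\fm_\cA$.
\item[(ii)] If $\delta_a>0$, then $e^{\varphi_a}\ge w_a/(Jw_b)\notin\cA$, so $\varphi_a\ge Q^{1/2}$. By (\ref{eq:energy}), the $r_a$ of these terms sum to at most $Q^{-1/4}$.
\item[(iii)] Let $a^*$ be an active term with $q_{a^*}=Q$. Then
\[
w_{a^*}/w_b\ge Q^{-N}\exp(Q-2-JQ^{1/4})\notin\cA,
\]
so $\delta_{a^*}>0$.
\end{enumerate}

Given finitely many positive elements of an ordered $\Q$-vector space, there is a linear functional to $\Q$ that is positive on all of them. This is Gordan's alternative, since no nontrivial nonnegative combination of them vanishes. Hence we can choose $\lambda$ to be integer-valued and strictly increasing on the finite set of sizes $s_\cA(w_a)$. Lemma \ref{lem:balance} gives
\[
\sum_i\lambda(s_\cA(w_{b(i)}))+\sum_ar_a\lambda(\delta_a)\in\fm_\cA.
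\]
The values of $\lambda$ here are bounded by a real constant. By (i), (ii) and (I), the second sum is smaller in absolute value than every positive real. The first sum is represented by a sequence of integers, so it must be zero. Thus the second sum lies in $\fm_\cA$. By (i), so does its positive part $\sum_{\delta_a>0}r_a\lambda(\delta_a)$. By (iii) it follows that $r_{a^*}\in\fm_\cA$. But $r_{a^*}\ge Q^{-N}$, and $Q$ is a unit of $\cA$. This is a contradiction.
\end{proof}

\subsection*{Completion of the proof}

By Lemma \ref{lem:Q}, Lemmas \ref{lem:balance} and \ref{lem:cancel} apply with $\cA=\cO$. Call a term \emph{good} if $w_a$ is a unit of $\cO$ and $|u_a|\in\cO$, and \emph{bad} otherwise. Both sets are internal. We claim that
\begin{equation}
\label{eq:mass}
\sum_{a\text{ bad}}r_a\le C\qquad\text{for some real }C.
\end{equation}

A term with $|u_a|\notin\cO$ has $q_a\notin\cO$. It is therefore inactive, and $r_a\in\fm$. By Lemma \ref{lem:ordinary}, all other terms with $s(w_a)>0$ belong to at most $p$ indices. Hence the terms with $s(w_a)>0$ have total mass at most $p+1$. As in the last proof, choose $\lambda$ integer-valued and sign-preserving on the sizes $s(w_a)$. Lemma \ref{lem:balance} gives
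\[
\sum_{s(w_a)<0}r_a\le1+\sum_{s(w_a)>0}r_a\lambda(s(w_a))\le1+(p+1)\max_a|\lambda(s(w_a))|.
\]
This proves (\ref{eq:mass}).

Put $F_a=w_ae^{-\varphi_a}$. Let $\tilde F_a=F_a$ for good terms and $\tilde F_a=\eps/J$ for bad terms. By (\ref{eq:H}), the $\tilde F_a$ belonging to an index $i$ sum to at most $f^H(x_i;\theta)+\eps$. Jensen's inequality, in the form familiar from the EM algorithm, gives
\[
\sum_{a=(i,j)}r_a\log\frac{\tilde F_a}{F_a}\le\log\frac{f^H(x_i;\theta)+\eps}{f(x_i;\theta)}
\]
for each $i$. Sum over $i$ and use $\varphi_a\ge0$ to get
\[
\ell_n(\theta)-\ell_n^H(\theta)\le\sum_{a\text{ bad}}r_a\{\log w_a+\log(J/\eps)\}.
\]
In Lemma \ref{lem:cancel}, $\tilde w_a=w_a$ for good terms. We may therefore replace $w_a$ by $\tilde w_a$ in the last sum at a cost of at most $1$. The $\tilde w_a$ form an internal family in $\cO$, so they are bounded by a single real power of $\kappa$. By (\ref{eq:mass}),
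\[
\ell_n(\theta)-\ell_n^H(\theta)\le C\log\kappa
\]
for some real $C$. This is (a), and it contradicts the choice of the counterexamples. Theorem \ref{thm:det}, and with it Theorem \ref{thm:main}, is proved. \qed

\end{document}
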